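\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\dv}{{\rm div}\,}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{irem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Nonvanishing of multivalued volume forms]{Deligne--Mostow nonvanishing theorem for logarithmic minimal pairs of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a simple normal crossing divisor on a smooth projective variety $X$, and $\omega$ a multivalued volume form with finite monodromy on its complement. In the case $K_X+D$ is semiample, we prove that the twisted logarithmic de Rham class of $\omega$ is nonzero unless the cohomology vanishes in every degree, and we give a criterion for this in terms of critical points. Nonvanishing was known for the projective line (Deligne--Mostow) and for $K_X+D$ nef and big (Esnault--Viehweg). As an application, assume a function has an embedded resolution with relatively nef log canonical divisor. Then each exceptional component over a point whose open stratum has nonzero Euler number gives the root $-\nu/N$ of the Bernstein--Sato polynomial, without any nonresonance hypothesis.
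\end{abstract}
\maketitle

\section*{Introduction}
\noindent
Let $X$ be a smooth complex projective variety of dimension $n$, and $D=\sum_iD_i$ a divisor with simple normal crossings. Set $U:=X\setminus D$. A {\it multivalued volume form} $\omega$ on $U$ is an $m$th root of a nowhere vanishing algebraic section $\omega^m$ of $(\Omega_U^n)^{\otimes m}$. We denote by $A=\sum_im\alpha_iD_i$ the divisor of $\omega^m$ as a rational section of $\Omega_X^n(\log D)^{\otimes m}$. Then $\omega$ is a section of the last term of a twisted logarithmic de Rham complex $K^{\bullet}$, see Section~\ref{S1}. If no $\alpha_i$ is a positive integer, this complex calculates the cohomology of a local system $L$ of rank one on $U$.

The problem is to decide when the class $[\omega]\in\HH^n(X,K^{\bullet})$ is nonzero. For $X=\PP^1$ with at least three boundary points and $\alpha_i\notin\Z$, it is nonzero by Deligne and Mostow \cite[Proposition 2.14]{DM}. This is the source of roots of Bernstein--Sato polynomials in Loeser's work on plane curves \cite{Lo} (see also \cite{Bl}, and \cite{Es} for one-dimensional strata in any ambient dimension). In order to apply that method to strata of higher dimension one needs an analogue for $n\ge2$. The general result known to us is due to Esnault and Viehweg \cite{EV}; it rests on a vanishing theorem, and applies if $K_X+D$ is nef and big. We settle the problem for all pairs with $K_X+D$ semiample, whatever their Kodaira dimension.

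We view a section $h$ of $\OO_X(kA)$, $k\ge1$, as a rational function. A {\it critical point} of $h$ will mean a point $x\in X$ such that $h$ generates $\OO_X(kA)$ at $x$ and $dh/h$ vanishes at $x$ as a section of the vector bundle $\Omega_X^1(\log D)$. (If all $\alpha_i$ are nonzero, it is simply a critical point of $h|_U$ with nonzero critical value.) Let $\Sigma$ be the set of critical points of all such $h$. We have the following.

\begin{ithm}\label{T1}
Assume $K_X+D$ is semiample. For a multivalued volume form $\omega$ on $U$, the following conditions are equivalent.
\begin{itemize}
\item[(a)] $[\omega]\ne0$ in $\HH^n(X,K^{\bullet})$.
\item[(b)] $\HH^j(X,K^{\bullet})\ne0$ for some $j$.
\item[(c)] $\Sigma\ne\emptyset$.
\end{itemize}
\end{ithm}

The Euler characteristic of $\HH^{\bullet}(X,K^{\bullet})$ is $\chi(U)$. So we get the following.

\begin{icor}\label{C1}
Assume $K_X+D$ is semiample and $\chi(U)\ne0$. Then $[\omega]\ne0$. If moreover no $\alpha_i$ is a positive integer, the class of $\omega$ in $H^n(U,L)$ is nonzero.
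\end{icor}

Semiampleness cannot be weakened to nonnegativity of the Kodaira dimension, see Remark~\ref{R3.3}. Note also that $[\omega]$ can vanish although $\omega$ has no global logarithmic primitive, see Remark~\ref{R3.4}. The implication (c)\,$\Rightarrow$\,(a) needs no positivity, and holds also for forms with zeros.

\begin{ithm}\label{T2}
Let $K^{\bullet}$ be the twisted logarithmic complex of a line bundle $M$ with $M^{\otimes m}\cong\OO_X(-A)$, where $A$ is any divisor supported on $D$. If a section $\eta\in H^0(X,K^n)$ has zero class in $\HH^n(X,K^{\bullet})$, then $\eta$ vanishes at every point of $\Sigma$.
\end{ithm}

For the proof we take a root of $h$, after which the differential becomes $d+\theta\wedge$ for a logarithmic form $\theta$. Hodge theory controls the family $d+z\theta\wedge$ only infinitesimally at $z=0$, whereas we need $z=1$. The point is that, modulo torsion, a class lying in the first step of the Hodge filtration cannot be divisible by $z-1$.

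Now let $f$ be a nonconstant regular function on a smooth variety $S$, and $\pi:V\to S$ a projective embedded resolution which is an isomorphism outside $f^{-1}(0)$. Let $E=\sum_iE_i$ be the reduced total transform, $N_i$ the multiplicity of $\pi^*f$ along $E_i$, and $\nu_i-1$ that of the Jacobian. Set $E_i^{\circ}:=E_i\setminus\bigcup_{j\ne i}E_j$.

\begin{ithm}\label{T3}
Assume $K_V+E$ is $\pi$-nef. If $\pi(E_0)$ is a point and $\chi(E_0^{\circ})\ne0$, then $-\nu_0/N_0$ is a root of the Bernstein--Sato polynomial of $f$ at this point.
\end{ithm}

Here $f$ may be non-reduced, the divisor $(K_V+E)|_{E_0}$ need not be big, and nothing is assumed about the numbers $\nu_i-N_i\nu_0/N_0$.

\begin{icor}\label{C2}
Let $f$ be a homogeneous polynomial of degree $d$ in $r$ variables defining $Z\subset\PP^{r-1}$. Assume $Z$ has a projective embedded resolution $(X,D)$, isomorphic outside $Z$, with $K_X+D$ nef. If $\chi(\PP^{r-1}\setminus Z)\ne0$, then $-r/d$ is a root of $b_f(s)$.
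\end{icor}

For indecomposable essential hyperplane arrangements this is the conjecture of Budur, Musta\c t\u a and Teitler \cite{BMT}, which was proved recently by Davis and Yang \cite{DY} (also using Hodge modules) and by Wu \cite{Wu}.

\begin{irem}\label{R1}
We treat only finite monodromy, which is the case arising from resolutions, while \cite{DM} and \cite{EV} allow more general local systems. By Theorem~\ref{T1}, in the semiample nonresonant case the hypothesis of the Denef--Jacobs conjecture \cite{DJ} (vanishing of all $H^j(U,L)$) is equivalent to the exactness of the single form $\omega$. We do not prove that the principal value integral then vanishes, and we do not claim the monodromy conjecture for the functions in Theorem~\ref{T3}.
\end{irem}

\begin{irem}\label{R2}
The comparison of $d+\theta\wedge$ with $\theta\wedge$ goes back to Green and Lazarsfeld \cite{GL} and, in the logarithmic case, to Arapura \cite{Ar}. Roots of sections are used as in \cite{EV2} and \cite{PS}. The comparison of $\D[s]f^s$ with a direct image from a resolution is Kashiwara's method \cite{Ka}.
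\end{irem}

\tableofcontents

\section{Twisted logarithmic complexes}\label{S1}

All sheaves are algebraic. Smooth varieties are pure-dimensional, but not necessarily connected. Let $M$ be a line bundle on $X$ with an isomorphism $M^{\otimes m}\cong\OO_X(-A)$, where $A=\sum_im\alpha_iD_i$ is an integral divisor. If $e$ is a local generator of $M$, then $g:=e^m$ is a rational function, and
$$\nabla e:=\frac1m\,\frac{dg}{g}\otimes e$$
defines an integrable logarithmic connection on $M$ with residues $\alpha_i$. Put
$$K^{\bullet}:=\bigl(\Omega_X^{\bullet}(\log D)\otimes M,\nabla\bigr).$$
This does not change if $(m,A)$ is replaced by $(km,kA)$. Let $L$ be the local system of horizontal analytic sections on $U$. If no $\alpha_i$ is a positive integer, we have $\HH^j(X,K^{\bullet})=H^j(U,L)$, see \cite[II, 6.10]{De}. In any case the Riemann--Roch theorem gives
\begin{equation}\label{1.1}
\sum_j(-1)^j\dim\HH^j(X,K^{\bullet})=(-1)^n\int_Xc_n\bigl(\Omega^1_X(\log D)\bigr)=\chi(U).
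\end{equation}
For a multivalued volume form we take $M:=\Omega_X^n(\log D)^{-1}$ with the isomorphism given by $\omega^m$. Then $\omega$ is identified with the section $1$ of $K^n=\OO_X$, which vanishes nowhere on $X$.

We need two strictness theorems. Let $\Delta$ be a simple normal crossing divisor on a smooth variety $Y$.

Assume first $Y$ is projective of dimension $n$. Let $\theta=c\,du/u$, where $c\in\Q$ and $u$ is an invertible regular function on $Y\setminus\Delta$. Set
\begin{equation}\label{1.2}
\begin{gathered}
K_{\theta}:=\bigl(\Omega_Y^{\bullet}(\log\Delta),\,d+\theta\wedge\bigr),\qquad
C:=\bigl(\Omega_Y^{\bullet}(\log\Delta)[z],\,d+z\theta\wedge\bigr),\\
F_pC^i:=\Omega_Y^i(\log\Delta)\otimes\C[z]_{\le p+i-n},
\end{gathered}
\end{equation}
where the index bounds the degree. This is an exhaustive increasing filtration by subcomplexes with $F_{-1}=0$. We give $C_N:=C/z^NC$ the quotient filtration.

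\begin{thm}[{\cite[2.14, 3.11, 3.27]{Sa}; see also \cite{EGHMW}}]\label{T1.1}
The morphisms $\HH^j(Y,F_pC_N)\to\HH^j(Y,C_N)$ are injective for all $j,p$ and $N\ge1$.
\end{thm}

This is the $E_1$-degeneration of the Hodge spectral sequence for an admissible unipotent variation of mixed Hodge structure. Indeed, for $c\ne0$, the connection $(\OO_Y[z]/z^N,d+z\theta)$ is the canonical extension of the pullback by $u$ of the $(N-1)$th symmetric power of the Kummer variation on $\C^*$. Here $z^j$ has type $(-j,-j)$, and our $F_p$ is the usual $F^{n-p}$. For $c=0$ the variation is constant.

Assume next $\dim Y=r$ and $\phi:Y\to S$ is a projective morphism to a smooth affine variety. For any closed $\theta\in H^0(Y,\Omega_Y^1(\log\Delta))$, let $\CC_{\theta}$ be the filtered complex of right $\phi^{-1}\D_S$-modules with
$$\CC_{\theta}^i:=\Omega_Y^i(\log\Delta)\otimes\phi^*\D_S,\qquad F_p\CC_{\theta}^i:=\Omega_Y^i(\log\Delta)\otimes\phi^*F_{p+i-r}\D_S,$$
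where $F$ on $\D_S$ is the order filtration. In local coordinates $x_k$ of $S$ the differential is
\begin{equation}\label{1.3}
\eta\otimes Q\mapsto(d\eta+\theta\wedge\eta)\otimes Q+\sum_k(\phi^*dx_k\wedge\eta)\otimes\partial_{x_k}Q.
\end{equation}

\begin{thm}[{\cite[2.14, 3.11]{Sa}; see also \cite{MP}}]\label{T1.2}
For $\theta=0$, the morphisms $\HH^j(Y,F_p\CC_0)\to\HH^j(Y,\CC_0)$ are injective for all $j,p$. Moreover $\HH^{r+j}(Y,\CC_0)$ is the module of sections of the $j$th direct image of the right $\D$-module $\Omega^r_{Y\setminus\Delta}$ under $Y\setminus\Delta\to S$.
\end{thm}

\section{Zeros of logarithmic one-forms}\label{S2}

In the notation of \eqref{1.2}, with $Y$ projective, we show the following.

\begin{prop}\label{P2.1}
{\rm(i)} If $\Omega\in H^0(Y,\Omega_Y^n(\log\Delta))$ has zero class in $\HH^n(Y,K_{\theta})$, then $\Omega$ vanishes at every zero of the section $\theta$ of $\Omega_Y^1(\log\Delta)$.

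{\rm(ii)} If $\theta$ has no zeros, then $\HH^j(Y,K_{\theta})=0$ for all $j$.
\end{prop}

\begin{proof}
Fix $j$, and set $H:=\HH^j(Y,C)$. This is a finitely generated $\C[z]$-module, being the abutment of a spectral sequence with terms $H^q(Y,\Omega_Y^i(\log\Delta))[z]$. We have $F_pC=F_pC_N$ for $N>p$. So Theorem~\ref{T1.1} shows that
$$F_pH:=\HH^j(Y,F_pC)\longrightarrow H$$
is injective. We thus get an exhaustive filtration of $H$ with $F_{-1}H=0$.

For any $p\in\Z$ and $N\ge1$ there is an exact sequence
$$0\to F_pC\xrightarrow{\,z^N}F_{p+N}C\to F_{p+N}C_N\to0.$$
An element of $z^NH\cap F_{p+N}H$ has zero image in $\HH^j(Y,C_N)$, hence in $\HH^j(Y,F_{p+N}C_N)$ by Theorem~\ref{T1.1}. Therefore
\begin{equation}\label{2.1}
z^NH\cap F_{p+N}H=z^NF_pH.
\end{equation}
Let $T\subset H$ be the submodule of elements killed by a power of $z$, and give $\overline H:=H/T$ the quotient filtration. We claim that
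\begin{equation}\label{2.2}
z\bar a\in F_{p+1}\overline H\ \Longrightarrow\ \bar a\in F_p\overline H\qquad(a\in H).
\end{equation}
Indeed, take $N$ with $z^NT=0$. Then $z^{N+1}a\in F_{p+N+1}H$. By \eqref{2.1} we have $z^{N+1}a=z^{N+1}a'$ with $a'\in F_pH$, that is, $a-a'\in T$.

We will use also the exact sequence
\begin{equation}\label{2.3}
0\to C\xrightarrow{\,z-1\,}C\to K_{\theta}\to0,
\end{equation}
and the identification of $\Gr^F_pC$, for $p\ge n$, with the Koszul complex $(\Omega_Y^{\bullet}(\log\Delta),\theta\wedge)$.

For (i), take $j=n$. The class $[\Omega]$ belongs to $F_0H$, and \eqref{2.3} gives $[\Omega]=(z-1)a$ with $a\in H$. Assume $\bar a\ne0$, and let $p\ge0$ be minimal with $\bar a\in F_p\overline H$. Since $za=a+[\Omega]$, we get $z\bar a\in F_p\overline H$, and \eqref{2.2} contradicts the minimality. So $a\in T$, and $z^N[\Omega]=0$ for some $N\ge n$. This equality holds already in $\HH^n(Y,F_NC)$ by injectivity. Passing to $\Gr^F_N$, we see that $\Omega$ has zero class in the hypercohomology of the Koszul complex. If $\theta(y)=0$, evaluation of top forms at $y$ is a morphism from the Koszul complex to the skyscraper sheaf $\Omega_Y^n(\log\Delta)\otimes\C(y)$ placed in degree $n$. Hence $\Omega(y)=0$.

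For (ii), the Koszul complex is exact, and hence $H=F_nH$. Applying \eqref{2.2} repeatedly, we get $\overline H=F_{-1}\overline H=0$. So $z$ is nilpotent on $H$, and $z-1$ is bijective. This holds for every $j$, and the assertion follows from \eqref{2.3}.
\end{proof}

\section{Proof of Theorems~\ref{T1} and \ref{T2}}\label{S3}

We begin with Theorem~\ref{T2}. Let $x$ be a critical point of $h\in H^0(X,\OO_X(kA))$. We may assume that $X$ is connected and, replacing $(m,A)$ by $(km,kA)$, that $k=1$. Then $h$ is a section of $M^{-m}$ with zero divisor $B:=\dv h+A$, and $x\notin B$.

Consider the cyclic covering defined by $\tau^m=h$ in the total space of $M^{-1}$. It is \'etale over $X\setminus B$. Take a projective resolution $Y$ of it, unchanged over $X\setminus B$, such that $\Delta:=\rho^{-1}(D\cup B)$ has simple normal crossings, where $\rho:Y\to X$ is the projection. The tautological section is a morphism $\tau:\rho^*M\to\OO_Y$. For a local generator $e$ of $M$ with $e^m=g$ we have $\tau(e)^m=gh$. Setting
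$$\theta:=-\frac1m\,\frac{dh}{h},$$
we get
$$(d+\theta)\,\tau(e)=\frac1m\,\frac{dg}{g}\,\tau(e).$$
So $\tau$ and the pullback of logarithmic forms give a morphism of complexes
\begin{equation}\label{3.1}
\rho^{-1}K^{\bullet}\to K_{\theta}.
\end{equation}
The image $\Omega$ of $\eta$ has zero class in $\HH^n(Y,K_{\theta})$. Take $y\in\rho^{-1}(x)$. At this point $\rho$ is \'etale and $\tau$ is an isomorphism, and $\theta(y)=0$. By Proposition~\ref{P2.1}\,(i) we have $\Omega(y)=0$, and hence $\eta(x)=0$. This proves Theorem~\ref{T2}.

For the converse direction we show the following, where incomplete linear systems are allowed for the sake of induction and of Section~\ref{S4}.

\begin{prop}\label{P3.1}
Let $M,m,A$ be as in Section~{\rm\ref{S1}} with $m\ge2$, and let $W\subset H^0(X,\OO_X(A))$ be a subspace generating $\OO_X(A)$. If no element of $W$ has a critical point, then $\HH^j(X,K^{\bullet})=0$ for all $j$.
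\end{prop}

\begin{proof}
We argue by induction on $n$. If $n=0$, each point is a critical point of a section which does not vanish there, so $X$ is empty.

Let $n>0$, and take a general $h\in W$. By Bertini's theorem its zero divisor $B$ is smooth (possibly empty), and $D+B$ has simple normal crossings.The cyclic covering $\rho:Y\to X$ defined by $\tau^m=h$ is then smooth, $\Delta$ has simple normal crossings, and
$$\Omega_Y^i(\log\Delta)=\rho^*\Omega_X^i(\log(D+B)),\qquad\rho_*\OO_Y=\bigoplus_{l=0}^{m-1}M^{l},$$
see \cite[Section 3]{EV2}. The form $\theta=-\frac1m\,dh/h$ has no zeros over $X\setminus B$ by hypothesis. It has none over $B$, where its residue is $-1$. So $\HH^{\bullet}(Y,K_{\theta})=0$ by Proposition~\ref{P2.1}\,(ii).

Since $\theta$ is invariant under the covering group, $\rho_*K_{\theta}$ is the direct sum of its eigen-subcomplexes. By the calculation preceding \eqref{3.1}, the summand for $l=1$ is
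$$K'^{\bullet}:=\bigl(\Omega_X^{\bullet}(\log(D+B))\otimes M,\nabla\bigr).$$
Thus $\HH^{\bullet}(X,K'^{\bullet})=0$. As $\nabla$ has no pole along $B$, the residue gives an exact sequence
$$0\to K^{\bullet}\to K'^{\bullet}\to K_B^{\bullet}[-1]\to0,$$
where $K_B^{\bullet}$ is the twisted logarithmic complex of $(B,D|_B,M|_B)$. It remains to verify that the restriction of $W$ to $B$ satisfies the hypothesis.

Assume $x\in B$ is a critical point of $h'|_B$ with $h'\in W$. Then $h/h'$ is a local equation of $B$ at $x$, and its differential spans the kernel of
$$\Omega^1_X(\log D)\otimes\C(x)\to\Omega^1_B(\log D|_B)\otimes\C(x).$$
So $dh'/h'=c\,d(h/h')$ at $x$ for some $c\in\C$. But then $x$ is a critical point of
$$h'-ch=h'\,(1-ch/h')\in W,$$
which is a contradiction.
\end{proof}

We can now prove Theorem~\ref{T1}. The implication (a)\,$\Rightarrow$\,(b) is trivial. We may assume $m\ge2$ and $\OO_X(A)\cong\OO_X(m(K_X+D))$ is globally generated, replacing $m$ by a multiple. Then (b)\,$\Rightarrow$\,(c) follows from Proposition~\ref{P3.1}. Finally (c)\,$\Rightarrow$\,(a) follows from Theorem~\ref{T2}, since $\omega$ generates $K^n$ everywhere. Corollary~\ref{C1} then follows from \eqref{1.1}.

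\begin{rem}\label{R3.2}
If $A$ is big, the sections of a multiple of $A$ generate the $1$-jets at a general point, so $\Sigma$ is dense. Theorem~\ref{T2} then says that $H^0(X,K^n)\to\HH^n(X,K^{\bullet})$ is injective. This explains the relation with \cite{EV}.
\end{rem}

\begin{rem}\label{R3.3}
Blow up $\PP^1\times\PP^1$ at $(x,y)=(0,1)$, and then at the point where the exceptional curve meets the strict transform of $\{y=1\}$. Let $D$ consist of the strict transforms of the toric boundary and of the first exceptional curve. Then $U$ is the disjoint union of $(\C^*)^2$ and $\C$, so $\chi(U)=1$, and $K_X+D$ has Kodaira dimension $0$. The form $\omega=x^{-2}y^{-1}dx\wedge dy$ is a volume form on $U$. The vector field $\xi=x\partial_x$ lifts to a logarithmic vector field, since both centers are fixed points, and we have $\omega=-d\,\iota_{\xi}\omega$. So (b) holds and (a) fails.
\end{rem}

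\begin{rem}\label{R3.4}
Let $X$ be the blowup of $\PP^3$ at $[1:0:1:0]$ and $[0:1:0:1]$, and $D$ the strict transform of the coordinate planes. Each center lies on exactly two of the planes, so the invariant form $\omega_0$ of the torus trivializes $\Omega^3_X(\log D)$. The function $g=x_0x_1/x_2x_3$ is invertible on $U$. Put $\omega=g^a\omega_0$ with $a\in\Q\setminus\Z$. Then $\Sigma$ is the zero locus of $dg/g$. This is empty: the residues along $D$ are $\pm1$, and $g$ restricts to a nontrivial character on the torus and to a ratio of two linear coordinates on each exceptional plane. Hence $[\omega]=0$. On the other hand, a global logarithmic vector field $\xi$ on $X$ comes from a diagonal one on $\PP^3$ vanishing at both centers. It annihilates $x_0/x_2$ and $x_1/x_3$, and therefore $d\,\iota_{\xi}\omega=0$. So $\omega$ is killed by a {\it higher} differential of the spectral sequence with $E_1^{p,q}=H^q(X,K^p)$.
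\end{rem}

\section{Proof of Theorem~\ref{T3}}\label{S4}

In the resonant case a form with a meromorphic primitive need not be exact in the logarithmic complex. This difficulty is removed by the following.

\begin{lem}\label{L4.1}
In the notation of Theorem~{\rm\ref{T1.2}}, assume $Y\setminus\Delta\to S$ is affine and \'etale. Then $\HH^j(Y,\CC_{\theta})=0$ for $j\ne r$ and for every closed logarithmic form $\theta$.
\end{lem}

\begin{proof}
The direct image under an affine \'etale morphism is concentrated in degree $0$. So Theorem~\ref{T1.2} gives
$$\HH^j(Y,\Gr_p^F\CC_0)=\Gr_p^F\,\HH^j(Y,\CC_0)=0\quad\hbox{for }j\ne r.$$
The term $\theta\wedge$ in \eqref{1.3} maps $F_p$ into $F_{p-1}$, so $\Gr^F_p\CC_{\theta}=\Gr_p^F\CC_0$. The assertion follows, since $F$ is exhaustive and $F_{-1}=0$.
\end{proof}

We now assume that $\pi(E_0)$ is a point. Set
$$r:=\dim S,\quad X:=E_0,\quad D:=(E-E_0)|_X,\quad\alpha:=\nu_0/N_0.$$
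Shrinking $S$ around the point, we may assume that $S$ is affine, that it has a nowhere vanishing $r$-form $dx$, and that the local Bernstein--Sato polynomial $b_f(s)$ satisfies on $S$ an equation
\begin{equation}\label{4.1}
b_f(s)f^s=P(s)f^{s+1}.
\end{equation}
For $m\ge1$ with $m\alpha\in\Z$, the rational section $f^{-m\alpha}dx^{\otimes m}$ of $\Omega_V^r(\log E)^{\otimes m}$ has divisor $\sum_im(\nu_i-\alpha N_i)E_i$, in which $E_0$ does not occur. Its residue defines a multivalued volume form $\omega$ on $X\setminus D=E_0^{\circ}$, whose divisor $A$ is the restriction of this one. For $\sigma\in H^0(V,\Omega_V^r(\log E)^{\otimes m})$, put
$$h_{\sigma}:=f^{m\alpha}\sigma/dx^{\otimes m},\quad\hbox{so that}\quad h_{\sigma}|_X\in H^0(X,\OO_X(A)).$$
The next assertion holds for an arbitrary embedded resolution.

\begin{prop}\label{P4.2}
If $h_{\sigma}|_X$ has a critical point for some $m$ and $\sigma$, then $b_f(-\alpha)=0$.
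\end{prop}

\begin{proof}
Let $x\in X$ be a critical point; in particular $\sigma(x)\ne0$. Let $\rho:Y\to V$ be a projective resolution of the covering obtained by taking the $m$th root of $\sigma$. As in Section~\ref{S3}, we choose it to be \'etale over $\{\sigma\ne0\}$ and such that $\Delta:=\rho^{-1}(E\cup\{\sigma=0\})$ has simple normal crossings. The root is a form $\Omega\in H^0(Y,\Omega_Y^r(\log\Delta))$. Set
$$\phi:=\pi\circ\rho,\qquad u:=\phi^*dx/\Omega,\qquad S_f:=S\setminus f^{-1}(0).$$
The function $w:=\sigma/dx^{\otimes m}$ is regular on $S_f$, and $u^{-m}=\phi^*w$. So $u$ is invertible on $Y\setminus\Delta$, and $u^{-1}$ is regular on $\phi^{-1}(S_f)$. Moreover $Y\setminus\Delta$ is finite \'etale over the affine open subset $\{w\ne0\}$ of $S_f$, so Lemma~\ref{L4.1} applies.

Let $\CC$ be the complex with terms $\CC_0^i[s]$ and with the differential \eqref{1.3} for the form $s\,df/f+du/u$. Put $G:=\HH^r(Y,\CC)$. This is a right $\Gamma(S,\D_S)[s]$-module. For any $c\in\C$, Lemma~\ref{L4.1} gives $\HH^{r-1}(Y,\CC/(s-c)\CC)=0$, so $s-c$ is injective on $G$. Hence $G$ has no $\C[s]$-torsion.

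We deduce from this the injectivity of the restriction morphism
\begin{equation}\label{4.2}
G\to\HH^r(Y,\CC[1/f])=\HH^r(\phi^{-1}(S_f),\CC).
\end{equation}
Indeed, $\CC[1/f]/\CC$ has an exhaustive filtration with quotients of the form $\CC(R)/\CC(R-R_1)$, where $R$ is an effective divisor supported on $\{f\circ\phi=0\}$ and $R_1$ is a component of $R$. Let $y_1$ be a local coordinate defining $R_1$. On such a quotient, contraction with $y_1\partial_{y_1}$ is locally a homotopy between $0$ and multiplication by
$$s\,{\rm ord}_{R_1}f+{\rm ord}_{R_1}u-{\rm ord}_{R_1}R,$$
and this is a nonzero polynomial in $s$. So $\CC\to\CC[1/f]$ becomes a quasi-isomorphism after tensoring with $\C(s)$. The kernel of \eqref{4.2} is thus a torsion module, and must vanish.

Let $\gamma\in G$ be the class of $\Omega\otimes1$, and $P^*(s)$ the adjoint of $P(s)$ with respect to $dx$. We claim that
\begin{equation}\label{4.3}
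\gamma\cdot\bigl(b_f(s)-fP^*(s)\bigr)=0\quad\hbox{in }G.
\end{equation}
By the injectivity of \eqref{4.2} it suffices to see this over $S_f$. There the complex $\Omega^{\bullet}_{S_f}\otimes\D_{S_f}[s]$, with differential twisted by $s\,df/f$, resolves the right module $\Omega^r_{S_f}[s]f^s$, and $dx\otimes1$ corresponds to $f^sdx$. This element is annihilated by $b_f(s)-fP^*(s)$ in view of \eqref{4.1}. The formula $\eta\otimes Q\mapsto u^{-1}\phi^*\eta\otimes Q$ defines a $\D[s]$-linear morphism from the inverse image of this complex to $\CC|_{\phi^{-1}(S_f)}$, and it sends $dx\otimes1$ to $\Omega\otimes1$. So \eqref{4.3} follows.

We now put $s=-\alpha$. The twisting form becomes
$$\theta=-\alpha\,\frac{df}{f}+\frac{du}{u}=-\frac1m\,\frac{dh_{\sigma}}{h_{\sigma}},$$
and $\eta\otimes Q\mapsto Q(1)\eta$ is a morphism from $\CC_{\theta}$ to $(\Omega_Y^{\bullet}(\log\Delta),d+\theta\wedge)$. By \eqref{4.3}, the form
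$$\bigl(b_f(-\alpha)-fg\bigr)\,\Omega\quad\hbox{with}\quad g:=P^*(-\alpha)(1)\in\Gamma(S,\OO_S)$$
has zero class in the hypercohomology of the latter complex.

Take $y\in\rho^{-1}(x)$, and let $X'$ be the component of $\Delta$ through $y$ which lies over $X$. It is smooth and projective, since $\phi(X')$ is a point. As $h_{\sigma}$ has order $0$ along $X'$, the form $\theta$ restricts to the logarithmic form $\theta'=-\frac1m\,d\log(h_{\sigma}|_{X'})$, and the residue along $X'$ is a morphism of complexes to $K_{\theta'}[-1]$. Since $f$ vanishes on $X'$, we obtain
$$b_f(-\alpha)\,[{\rm Res}_{X'}\Omega]=0\quad\hbox{in }\HH^{r-1}(X',K_{\theta'}).$$
The morphism $\rho$ is \'etale at $y$ and $\sigma(x)\ne0$. So $\theta'$ vanishes at $y$, whereas ${\rm Res}_{X'}\Omega$ does not. By Proposition~\ref{P2.1}\,(i) the class of ${\rm Res}_{X'}\Omega$ is nonzero, and hence $b_f(-\alpha)=0$.
\end{proof}

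Assume now that $K_V+E$ is $\pi$-nef. For small rational $\varepsilon>0$ the pair $(V,E-\varepsilon\,\dv\pi^*f)$ is klt, and its log canonical divisor is $\Q$-linearly equivalent to $K_V+E$. It is $\pi$-big, because $\pi$ is birational. By the relative base point free theorem \cite[Theorem 3.24]{KM}, and since $S$ is affine, $\Omega_V^r(\log E)^{\otimes m}$ is globally generated for sufficiently divisible $m\ge2$. The sections $h_{\sigma}|_X$ then form a subspace $W$ generating $\OO_X(A)$. If $\chi(E_0^{\circ})\ne0$, some element of $W$ has a critical point by \eqref{1.1} and Proposition~\ref{P3.1}. So Theorem~\ref{T3} follows from Proposition~\ref{P4.2}.

For Corollary~\ref{C2}, let $q:V\to X$ be the pullback of the line bundle $\OO_{\PP^{r-1}}(-1)$, and $E_0$ its zero section. Then $V\to\C^r$ is an embedded resolution of $f$ with $E=E_0+q^*D$ and $(N_0,\nu_0)=(d,r)$. We have $K_V+E=q^*(K_X+D)$ and $E_0^{\circ}=\PP^{r-1}\setminus Z$, so Theorem~\ref{T3} applies.

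\begin{rem}\label{R4.3}
The proof shows that the hypothesis $\chi(E_0^{\circ})\ne0$ in Theorem~\ref{T3} can be replaced by condition (b) of Theorem~\ref{T1} for the residue form $\omega$. As for an essential hyperplane arrangement, the logarithmic cotangent bundle of the wonderful model is generated by the logarithmic differentials of the ratios of the defining linear forms, so $K_X+D$ is nef. The Euler number of the projective complement is nonzero exactly when the arrangement is indecomposable. This gives the special case of Corollary~\ref{C2} mentioned in the introduction.
\end{rem}

\begin{thebibliography}{EGHMW}
\bibitem[Ar]{Ar} Arapura, D., Geometry of cohomology support loci for local systems I, J.\ Algebraic Geom.\ 6 (1997), 563--597.
\bibitem[Bl]{Bl} Blanco, G., Topological roots of the Bernstein--Sato polynomial of plane curves, arXiv:2406.09034.
\bibitem[BMT]{BMT} Budur, N., Musta\c t\u a, M., Teitler, Z., The monodromy conjecture for hyperplane arrangements, Geom.\ Dedicata 153 (2011), 131--137.
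\bibitem[DY]{DY} Davis, D., Yang, R., Multivariate $V$-filtrations and the Strong Monodromy Conjecture for hyperplane arrangements, arXiv:2605.25314.
\bibitem[De]{De} Deligne, P., \'Equations diff\'erentielles \`a points singuliers r\'eguliers, Lect.\ Notes in Math.\ 163, Springer, 1970.
\bibitem[DM]{DM} Deligne, P., Mostow, G.D., Monodromy of hypergeometric functions and non-lattice integral monodromy, Publ.\ Math.\ IHES 63 (1986), 5--89.
\bibitem[DJ]{DJ} Denef, J., Jacobs, Ph., On the vanishing of principal value integrals, C.\ R.\ Acad.\ Sci.\ Paris 326 (1998), 1041--1046.
\bibitem[EGHMW]{EGHMW} Elduque, E., Geske, C., Herrad\'on Cueto, M., Maxim, L., Wang, B., Mixed Hodge structures on Alexander modules, Mem.\ Amer.\ Math.\ Soc.\ 296 (2024).
\bibitem[EV]{EV} Esnault, H., Viehweg, E., A remark on a non-vanishing theorem of P.~Deligne and G.D.~Mostow, J.\ reine angew.\ Math.\ 381 (1987), 211--213.
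\bibitem[EV2]{EV2} Esnault, H., Viehweg, E., Lectures on vanishing theorems, Birkh\"auser, 1992.
\bibitem[Es]{Es} Esterov, A., The monodromy conjecture for high order poles, and norms of residue antiderivatives, arXiv:2610.22111.
\bibitem[GL]{GL} Green, M., Lazarsfeld, R., Higher obstructions to deforming cohomology groups of line bundles, J.\ Amer.\ Math.\ Soc.\ 4 (1991), 87--103.
\bibitem[Ka]{Ka} Kashiwara, M., $B$-functions and holonomic systems, Inv.\ Math.\ 38 (1976), 33--53.
\bibitem[KM]{KM} Koll\'ar, J., Mori, S., Birational geometry of algebraic varieties, Cambridge Univ.\ Press, 1998.
\bibitem[Lo]{Lo} Loeser, F., Fonctions d'Igusa $p$-adiques et polyn\^omes de Bernstein, Amer.\ J.\ Math.\ 110 (1988), 1--21.
\bibitem[MP]{MP} Musta\c t\u a, M., Popa, M., Hodge ideals, Mem.\ Amer.\ Math.\ Soc.\ 262 (2019).
\bibitem[PS]{PS} Popa, M., Schnell, C., Kodaira dimension and zeros of holomorphic one-forms, Ann.\ of Math.\ 179 (2014), 1109--1120.
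\bibitem[Sa]{Sa} Saito, M., Mixed Hodge modules, Publ.\ RIMS, Kyoto Univ.\ 26 (1990), 221--333.
\bibitem[Wu]{Wu} Wu, L., The strong monodromy conjecture for hyperplane arrangements, arXiv:2605.25335.
\end{thebibliography}
\end{document}
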